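\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry,hyperref}
\usepackage[noabbrev]{cleveref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\paren}[1]{\left( #1 \right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\crefname{thm}{Theorem}{Theorems}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}
\crefname{lem}{Lemma}{Lemmas}

\title{Nodal domains of Maass forms on $GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real-valued Hecke--Maass cusp form for $SL(3,\Z)$ with Laplace eigenvalue $\lambda$ has $\gg \lambda$ nodal domains, and that the same is true of the real part of every Hecke--Maass cusp form whose spectral parameters are in generic position.
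In particular, the number of nodal domains tends to infinity along a subset of density one of the cuspidal spectrum.
The results are unconditional and appear to be the first of their kind in higher rank.
\end{abstract}

\maketitle

\section{Introduction}

The zero sets of eigenfunctions have been studied since Chladni's experiments with vibrating plates.
Courant's theorem says that the $k$-th eigenfunction of a compact manifold has at most $k$ nodal domains, while the examples of Stern and Lewy \cite{Lewy} on the sphere show that there is no general lower bound which grows with $k$.
For a chaotic system one expects the count to be of the order Courant allows, as it is for random waves \cite{BS,NS}, but even showing that it is unbounded is difficult.

Most of what is known for chaotic systems concerns surfaces.
Ghosh, Reznikov and Sarnak \cite{GRS} gave lower bounds for the Hecke--Maass forms on the modular surface, unconditionally in the cusp and under the Lindel\"of hypothesis in compact sets.
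Jung and Zelditch \cite{JZ1} showed that the count tends to infinity for almost all even or odd eigenfunctions on a negatively curved surface with a separating reflection, and Jang and Jung \cite{JJ} treated the Hecke--Maass forms on arithmetic triangles.
These arguments count sign changes along the curve fixed by a reflection and then apply Euler's formula, so they are confined to dimension two.
In higher dimensions the conclusion itself can fail: Jung and Zelditch \cite{JZ2} found circle bundles over surfaces on which almost all eigenfunctions have exactly two nodal domains.

The purpose of this paper is to answer the question for the five-dimensional space attached to $SL(3,\Z)$.
We prove that the number of nodal domains is $\gg \lambda$ for every real-valued Hecke--Maass cusp form, and for the real part of every Hecke--Maass cusp form in generic position; this is \cref{thm:Main}.
We know of no earlier lower bound tending to infinity for cusp forms on an irreducible locally symmetric space of higher rank.

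The domains are found high in the cusp, where the form is close to a finite sum of plane waves.
The amplitudes of those waves involve Hecke eigenvalues, over which we have no control, but the phases change as we move the base point.
The argument has three steps:
\begin{enumerate}
\item Construct a barrier, meaning a combination of admissible waves which is positive at a point and negative on a hypersurface surrounding it.

\item Determine the linear relations among the phases, and so which configurations of phases occur.

\item Show from the Hecke relations that there are enough waves to imitate the barrier by a choice of phases alone.
\end{enumerate}

Several of the ideas come from earlier work.
Barriers were used for random spherical harmonics by Nazarov and Sodin \cite{NS}.
Letting the base point supply the randomness is Bourgain's device for toral eigenfunctions \cite{Bourgain}, and Ingremeau \cite{Ingremeau} applied a similar one to sums of Lagrangian waves.
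Prescribing nodal sets by Runge-type approximation follows Enciso and Peralta-Salas \cite{EPS}, and perturbing a product of trigonometric functions along the edges of its nodal grid follows Canzani and Sarnak \cite{CS}.
The Whittaker function was analyzed as an oscillatory integral attached to the Toda lattice by Brumley and Templier \cite{BT}, in their work on large values of cusp forms.

The theorem and the propositions behind it are stated in \cref{sect:Results}.
The three steps are carried out in \cref{sect:Barrier,sect:Phases,sect:Hecke}, and they are combined in \cref{sect:Count}.

\subsection{A technical note}
For random waves, the barrier is a radial Bessel function, which uses every direction on the sphere of frequencies.
A Maass form on $GL(3)$ also satisfies a differential equation of third order, so our frequencies fill only a surface in a three-dimensional sphere, and the existence of a barrier has to be proved.
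We obtain one by continuing the surface into the complex domain, where it contains waves that hardly oscillate in two of the four variables.
We do not know whether a barrier exists for $GL(n)$ with $n \ge 4$, and we prove nothing in that case.
Nor do we reach Courant's order, which in dimension five is $\lambda^{5/2}$.

\section{Some Notation}
\label{sect:Notation}

Let $\mathfrak{h} = GL(3,\R)/O(3)\R^\times$ and $X = SL(3,\Z)\backslash\mathfrak{h}$.
Each point of $\mathfrak{h}$ has a unique representative
\[ g = \begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix}\begin{pmatrix}y_1y_2\\&y_1\\&&1\end{pmatrix}, \qquad x_j \in \R, \quad y_j > 0. \]
For a continuous $f:X \to \R$, we write $N(f)$ for the number of connected components of $\{f \ne 0\}$.

Throughout, $\phi$ is a Hecke--Maass cusp form on $X$, with any nonzero complex normalization.
Its spectral parameters $\mu \in \C^3$ have $\mu_1+\mu_2+\mu_3=0$, and its Laplace eigenvalue is $\lambda_\phi = 1-\frac12(\mu_1^2+\mu_2^2+\mu_3^2)$.
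Following \cite{BB}, we say that $\phi$ is in generic position, or more precisely that it is $\delta$-generic, if
\[ \abs{\mu_j} > \delta\|\mu\|, \qquad \abs{\mu_j-\mu_k} > \delta\|\mu\| \qquad \text{for all } j \ne k. \]

If the $\mu_j$ are distinct and purely imaginary, we order them so that $\mu_j = iT\nu_j$ with
\begin{equation}
\label{eq:Teta}
	T > 0, \qquad \nu_1 = 1-\tfrac{\eta}{2} \;>\; \nu_2 = \eta \;>\; \nu_3 = -1-\tfrac{\eta}{2}, \qquad \abs{\eta} < \tfrac23.
\end{equation}
Then $\lambda_\phi \asymp T^2$ for $T \ge 1$.
The remaining definitions depend on $\eta$.
Set
\[ P(z) = \prod_{j=1}^3 (z-\nu_j) = (z-\eta)\paren{(z+\tfrac{\eta}{2})^2-1}. \]
To a point $\zeta=(r,w) \in \R^2$ we attach the numbers
\[ z_1 = \eta+wr, \qquad z_2 = \eta-(1-w)r, \qquad q_1 = z_1+\tfrac{\eta}{2}, \qquad q_2 = -z_2-\tfrac{\eta}{2}, \]
so $r = z_1-z_2 = q_1+q_2$.
Let $\Lambda$ be the bounded open set on which $0<w<1$ and $\abs{q_1},\abs{q_2}<1$.
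Define $\xi=(\xi_1,\xi_2):\Lambda \to (0,1)^2$ by
\begin{equation}
\label{eq:xiDef}
	\xi_1^2 = w(1-q_1^2), \qquad \xi_2^2 = (1-w)(1-q_2^2).
\end{equation}
These satisfy the symmetric pair of equations
\begin{equation}
\label{eq:System}
	(z_1-z_2)\xi_1^2+P(z_1) = 0, \qquad (z_2-z_1)\xi_2^2+P(z_2) = 0.
\end{equation}
(The surface $\Lambda$ is an isospectral manifold of the Toda lattice, though we will not need this.)
Differentiating \eqref{eq:xiDef} gives
\begin{equation}
\label{eq:Jacobian}
\begin{gathered}
	\frac{\partial(\xi_1^2,\xi_2^2)}{\partial(r,w)} = 8D(\zeta), \\
	4D(\zeta) := w^2q_1+(1-w)^2q_2-q_1q_2\paren{(1-w^2)q_1+w(2-w)q_2},
\end{gathered}
\end{equation}
and $D$ is a nonzero polynomial in $(r,w)$.
The wave attached to $\zeta$ is the function
\begin{equation}
\label{eq:EDef}
	E_\zeta(t,h) = \cos(\xi_1t_1)\cos(\xi_2t_2)\,e^{i(z_2h_2-z_1h_1)}, \qquad (t,h) \in \R^2\times\R^2.
\end{equation}

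For $m \in \N^2$ and $u \in \R^2$, write $me^u = (m_1e^{u_1},m_2e^{u_2})$, and put
\[ Z_m(u) = \{\zeta \in \Lambda : \xi(\zeta) = me^u\}, \qquad Z(u) = \bigcup_m Z_m(u). \]
Only finitely many $Z_m(u)$ are nonempty.
We call $u$ regular if $D \ne 0$ on $Z(u)$; by Sard's theorem, almost every $u$ is regular.
Since $\xi_1\xi_2$ tends to zero at the boundary of $\Lambda$, the map $\xi:\Lambda\to(0,\infty)^2$ is proper, so $Z(u)$ is finite for regular $u$.

When $\eta=0$, the involution $\zeta^* = (-r,w)$ of $\Lambda$ preserves $\xi$ and negates $z_1$, $z_2$ and $D$.
For regular $u$, it therefore acts on each $Z_m(u)$ without fixed points, and $E_{\zeta^*} = \overline{E_\zeta}$.
Lastly, we set $\T = \R/2\pi\Z$.

\section{The Theorem and Its Ingredients}
\label{sect:Results}

\begin{thm}[Nodal Domains]
\label{thm:Main}
Let $\phi$ be a Hecke--Maass cusp form for $SL(3,\Z)$.
\begin{enumerate}
\item If $\phi$ is real-valued, then $N(\phi) \gg \lambda_\phi$, with an absolute implied constant.
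\item If $\delta>0$ and $\phi$ is $\delta$-generic, then $N(\Re\phi) \gg_\delta \lambda_\phi$.
\end{enumerate}
\end{thm}

Up to scalars, the forms in part 1 are the self-dual ones.
The other forms are necessarily complex-valued, and the real eigenfunctions they provide are $\Re(e^{i\alpha}\phi)$; since the normalization of $\phi$ is arbitrary, part 2 holds for these uniformly in $\alpha$.
The constants come from a compactness argument, and we do not compute them.

\begin{cor}
\label{cor:Density}
Let $\omega$ be any positive function with $\omega(\lambda) \to 0$ as $\lambda \to \infty$.
In a basis of Hecke--Maass cusp forms ordered by eigenvalue, the forms with $N(\Re\phi) \ge \omega(\lambda_\phi)\lambda_\phi$ have density one.
\end{cor}

We now state the four propositions from which the theorem follows.
In each of them we fix $\abs{\eta_0}<\frac23$, and the objects of \cref{sect:Notation} are taken at $\eta=\eta_0$.
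The first describes $\phi$ in the cusp in terms of its Hecke eigenvalues $A(m)$.

\begin{prop}[Plane Waves]
\label{prop:Waves}
Let $u_0$ be regular.
For $\zeta \in Z(u_0)$, there are real constants $\sigma_\zeta$ and real-valued analytic functions $a_\zeta$, $\Phi_\zeta$ on a ball about $(u_0,\eta_0)$ with the following properties.
\begin{enumerate}
\item If $\phi$ has parameters \eqref{eq:Teta}, there is a constant $c_\phi \ne 0$, real when $\phi$ is real-valued, such that for $y = \frac{T}{2\pi}e^u$ and $(u,\eta)$ in the ball,
\[ \frac{\phi(g)}{c_\phi y_1y_2} = \sum_m A(m)\cos(2\pi m_1x_1)\cos(2\pi m_2x_2) \sum_{\zeta\in Z_m(u_0)} a_\zeta\, e^{i\sigma_\zeta+iT\Phi_\zeta}+O(T^{-1}) \]
as $T \to \infty$, uniformly in $\phi$, $u$ and $x_1,x_2,x_3$.

\item We have $a_\zeta(u_0,\eta_0) = \abs{D(\zeta)}^{-1/2}$.
For $\zeta \in Z_m(u_0)$, the gradient $\nabla_u\Phi_\zeta(u,\eta_0)$ is the value of $(-z_1,z_2)$ at the point of $Z_m(u)$ near $\zeta$.

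\item If $\eta_0=0$, then $\sigma_{\zeta^*}=-\sigma_\zeta$ and $\Phi_{\zeta^*}(u,0) = -\Phi_\zeta(u,0)$.
\end{enumerate}
\end{prop}

\begin{prop}[Barrier]
\label{prop:Barrier}
There exist a compact neighborhood $\Omega$ of $0$ in $\R^4$ and a finite real linear combination $F$ of the functions $\Re E_\zeta$ and $\Im E_\zeta$, $\zeta \in \Lambda$, such that $F(0)>0$ and $F<0$ on $\partial\Omega$.
\end{prop}

For regular $u_0$, write $Z=Z(u_0)$ and $Z_m=Z_m(u_0)$, and define a closed subgroup $H \subset \T^Z$ by the conditions
\begin{equation}
\label{eq:HDef}
\begin{aligned}
	&\sum_{\zeta\in Z_m}\theta_\zeta = 0 \text{ whenever } \abs{Z_m}=6, && \text{if } \eta_0 \ne 0, \\
	&\theta_{\zeta^*} = -\theta_\zeta \text{ for all } \zeta \in Z, && \text{if } \eta_0 = 0.
\end{aligned}
\end{equation}

\begin{prop}[Independence of Phases]
\label{prop:Phases}
Each $Z_m$ has at most six elements.
If $n \in \Z^Z$ and $\sum_\zeta n_\zeta\Phi_\zeta(u,\eta_0)$ is constant in $u$, then $\sum_\zeta n_\zeta\theta_\zeta=0$ for all $\theta \in H$.
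\end{prop}

The last proposition concerns Hecke systems, which are defined in \cref{sect:HeckeRels}.
They include the Hecke eigenvalues of cusp forms and all pointwise limits of those.

\begin{prop}[Abundance of Coefficients]
\label{prop:Abundance}
Let $A$ be a Hecke system, and let $U_1,\ldots,U_J$ be nonempty open subsets of $(0,1)^2$.
There is a constant $c>0$ such that for every $\epsilon>0$ we can find a regular $u_0$ and a number $S>0$ with
\[ \sum_{me^{u_0}\in U_j}\abs{A(m)} \ge cS \quad (1\le j\le J), \qquad \sum_m\sum_{\zeta\in Z_m(u_0)} \frac{\abs{A(m)}^2}{\abs{D(\zeta)}} \le \epsilon^2S^2. \]
\end{prop}

Informally, the waves near any chosen frequency, when they are in phase, outweigh all of the other waves with random phases.

\section{Background}

\subsection{The spectral parameters}
\label{sect:Params}
By unitarity, $\{-\overline{\mu_j}\} = \{\mu_j\}$, and we have $\abs{\Re\mu_j}<\frac12$.
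So if $\mu$ is not purely imaginary, two of its coordinates differ by less than $1$.
If $\phi$ is real-valued, then its Hecke eigenvalues are real and also $\{\overline{\mu_j}\}=\{\mu_j\}$, so $\mu$ has the form $(\mu_1,0,-\mu_1)$ with $\mu_1$ real or purely imaginary.
Thus the forms in \cref{thm:Main} satisfy \eqref{eq:Teta} once $\lambda_\phi$ is large.
In part 1 we have $\eta=0$, and in part 2, $\abs{\eta}$ lies in a compact subset of $(0,\frac23)$ depending on $\delta$.

\subsection{The Hecke relations}
\label{sect:HeckeRels}
By a Hecke system we mean a multiplicative function $A:\N^2\to\C$ whose values at prime powers are Schur polynomials,
\[ A(p^j,p^k) = s_{(j+k,k,0)}(\alpha_{p,1},\alpha_{p,2},\alpha_{p,3}), \qquad \prod_i\alpha_{p,i}=1, \qquad p^{-2/5}\le\abs{\alpha_{p,i}}\le p^{2/5}. \]
The Hecke eigenvalues of a cusp form are such a system; see \cite[Chapters 6 and 7]{Goldfeld}, and \cite{LRS} for the bound.
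Every sequence of Hecke systems has a subsequence converging pointwise to a Hecke system.

From the definition we have
\begin{equation}
\label{eq:HeckeBound}
	A(m) \ll (m_1m_2)^{5/12}, \qquad A(p,p) = A(p,1)A(1,p)-1,
\end{equation}
with an absolute implied constant.
In the determinant defining $s_{(j+k,k,0)}$, only one row depends on $j$.
This gives a recurrence in $j$ with characteristic roots $\alpha_{p,i}$, so for all $m$ and $p$,
\begin{equation}
\label{eq:Recurrence}
	A(m_1,m_2) = A(p^3m_1,m_2)-A(p,1)A(p^2m_1,m_2)+A(1,p)A(pm_1,m_2).
\end{equation}
The same holds with the two coordinates reversed.

\subsection{The Whittaker function}
Every Maass form for $SL(3,\Z)$ is even, so its Fourier expansion \cite[Chapter 6]{Goldfeld} can be written
\begin{equation}
\label{eq:Fourier}
	\phi(g) = \frac{c_\phi}{4}\sum_{\gamma\in U_2(\Z)\backslash GL(2,\Z)}\ \sum_{m\in\N^2}\frac{A(m)}{m_1m_2}\, W\paren{\diag(m_1m_2,m_1,1)\begin{pmatrix}\gamma\\&1\end{pmatrix}g},
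\end{equation}
where $U_2$ is the group of upper triangular unipotent matrices.
By the formula of Vinogradov and Takhtadzhyan \cite{VT} (see also \cite[Section 6.1]{Goldfeld}), we may normalize the Whittaker function as $W(g) = e^{2\pi i(x_1+x_2)}y_1y_2\,\mathcal{W}(2\pi y/T)$, where
\begin{equation}
\label{eq:VT}
\begin{aligned}
	\mathcal{W}(\xi) ={}& 4\paren{\frac{T}{2\pi}}^{3/2}e^{\pi T}\paren{\frac{\xi_1}{\xi_2}}^{i\eta T/2} \\
	&\times \int_\R K_{iT}\paren{T\xi_1\sqrt{1+e^v}}K_{iT}\paren{T\xi_2\sqrt{1+e^{-v}}}e^{3i\eta Tv/4}\,dv.
\end{aligned}
\end{equation}
(Conventions in the literature differ by $\mu\mapsto-\mu$, which does not affect our hypotheses.)
For $\eta=0$ the function $\mathcal{W}$ is real, and it follows that $c_\phi$ is real when $\phi$ is real-valued.

\subsection{The $K$-Bessel function}
Shifting the contour in the integral $K_{iT}(x) = \frac12\int_\R e^{-x\cosh s+iTs}ds$ to $\Im s = \frac{\pi}{2}-\vartheta$ gives
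\[ e^{\pi T/2}\abs{K_{iT}(Tx)} \le e^{T\vartheta}K_0(Tx\sin\vartheta), \qquad 0<\vartheta\le\tfrac{\pi}{2}. \]
We take $\vartheta=1/T$ and $\vartheta=\pi/3$ and find, for $T \ge 1$,
\begin{equation}
\label{eq:KBound}
	e^{\pi T/2}K_{iT}(Tx) \ll \begin{cases} x^{-10} & \text{if } x>0, \\ x^{-10}e^{-Tx/5} & \text{if } x\ge2.\end{cases}
\end{equation}
The limit $\vartheta\to0$ gives the conditionally convergent integral \cite[Section 6.22]{Watson}
\begin{equation}
\label{eq:KOsc}
	2e^{\pi T/2}K_{iT}(Tx) = \int_\R e^{iT(s-x\sinh s)}ds.
\end{equation}

\subsection{The cusp}
\label{sect:Cusp}
Suppose $y_1,y_2\ge1$, and scale the lattice spanned by the rows of $g$ to have covolume one.
Its shortest nonzero vector has length $(y_1^2y_2)^{-1/3}$, and that of the dual lattice has length $(y_1y_2^2)^{-1/3}$.
Hence two points of this region which are equivalent under $SL(3,\Z)$ have the same $y_1$ and $y_2$.

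\section{The Short Proofs}

\subsection{\texorpdfstring{\cref{cor:Density}}{The corollary}}
By the Weyl law for dilates of a region \cite{MT}, the directions $\Im\mu/\|\Im\mu\|$ have a limiting distribution which is absolutely continuous on the circle.
So the forms that are not $\delta$-generic have upper density tending to zero with $\delta$.
For fixed $\delta$, all but finitely many $\delta$-generic forms satisfy the inequality, by \cref{thm:Main}.

\subsection{\texorpdfstring{\cref{prop:Waves}}{Plane waves}}
From \eqref{eq:VT} and \eqref{eq:KBound},
\[ \mathcal{W}(\xi) \ll T^{3/2}(\xi_1\xi_2)^{-10}e^{-T\max(\xi_1,\xi_2)/5} \qquad \text{if } \max(\xi_1,\xi_2)\ge2. \]
Suppose $\gamma$ in \eqref{eq:Fourier} has bottom row $(a,b)$ with $a\ne0$, and put $\varrho=\abs{a(x_2+iy_2)+b}\ge y_2\gg T$.
Then $\mathcal{W}$ is evaluated at $(m_1e^{u_1}\varrho,\,m_2e^{u_2}\varrho^{-2})$.
There are $O(R^2)$ such $\gamma$ with $\varrho\le R$, so by \eqref{eq:HeckeBound} their total contribution is exponentially small in $T$.

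The four remaining cosets are diagonal, and they contribute
\[ \sum_m A(m)\cos(2\pi m_1x_1)\cos(2\pi m_2x_2)\,\mathcal{W}(me^u) \]
to $\phi(g)/(c_\phi y_1y_2)$.
The same bound discards all but a fixed finite set of $m$, so we need $\mathcal{W}(\xi)$ only for $\xi$ in a compact subset of $(0,\infty)^2$.

There \eqref{eq:KBound} lets us insert a smooth cutoff in $v$.
We then apply \eqref{eq:KOsc} to both factors and remove the tails in $s$ by repeated integration by parts.
The result is
\[ \mathcal{W}(\xi) = \paren{\frac{T}{2\pi}}^{3/2}\int_{\R^3}\chi\, e^{iT\varphi}\,ds_1\,ds_2\,dv+O(T^{-1}), \]
where $\chi$ is smooth, compactly supported and equal to $1$ near all critical points of
\[ \varphi = s_1-\xi_1\sqrt{1+e^v}\sinh s_1+s_2-\xi_2\sqrt{1+e^{-v}}\sinh s_2+\tfrac34\eta v+\tfrac12\eta\log\frac{\xi_1}{\xi_2}. \]

Put $w=1/(1+e^v)$ and $q_j=\tanh s_j$.
The equations $\partial_{s_1}\varphi=\partial_{s_2}\varphi=0$ are \eqref{eq:xiDef}, and given these, $\partial_v\varphi=0$ reads $(1-w)q_1-wq_2=\frac32\eta$.
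With $r=q_1+q_2$, the critical points are therefore the points of $\Lambda$ over $\xi$.
At such a point the Hessian is
\[ \begin{pmatrix}-q_1&0&-\frac{1-w}{2}\\ 0&-q_2&\frac w2\\ -\frac{1-w}{2}&\frac w2&-\frac14\paren{(1-w^2)q_1+w(2-w)q_2}\end{pmatrix}, \]
whose determinant is $D(\zeta)$, and
\[ \xi_1\partial_{\xi_1}\varphi = -q_1+\tfrac\eta2=-z_1, \qquad \xi_2\partial_{\xi_2}\varphi=-q_2-\tfrac\eta2=z_2. \]

Since $u_0$ is regular, the critical points for $\xi=me^{u_0}$ and $\eta=\eta_0$ are nondegenerate.
For nearby $(u,\eta)$ they move analytically and no others appear.
Parts 1 and 2 now follow from the method of stationary phase with parameters \cite[Section 7.7]{Hormander}, where $\Phi_\zeta$ is the critical value and $\sigma_\zeta$ is $\frac\pi4$ times the signature of the Hessian.
Part 3 holds because $\varphi$ is odd under $(s_1,s_2)\mapsto(-s_1,-s_2)$ when $\eta=0$.

\section{The Barrier}
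\label{sect:Barrier}

In this section we prove \cref{prop:Barrier}, writing $\eta=\eta_0$.

\subsection{Complex frequencies}
For any $z\in\C^2$ with $z_1\ne z_2$, define $\xi_1^2$ and $\xi_2^2$ by \eqref{eq:System} and $E_z$ by \eqref{eq:EDef}.
As the cosine is even, $E_z$ is holomorphic in $z$.
Let $\mathcal{V}$ be the real span of all of the functions $\Re E_z$ and $\Im E_z$.

Suppose a real measure on a compact set $\Omega\subset\R^4$ annihilates $E_\zeta$ for every $\zeta\in\Lambda$.
The integral of $E_z$ against it is holomorphic on the connected set $z_1\ne z_2$ and vanishes on a nonempty open subset of $\R^2$, so it vanishes identically.
By the Hahn--Banach theorem, every element of $\mathcal{V}$ is a uniform limit on $\Omega$ of combinations of the $\Re E_\zeta$ and $\Im E_\zeta$.
The inequalities in the proposition are strict, so it is enough to find $F$ in $\mathcal{V}$.

\subsection{The product solutions}
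Put $s=\frac12(h_1+h_2)$ and $s'=\frac12(h_1-h_2)$, so that
\[ z_1h_1-z_2h_2=(z_1-z_2)s+(z_1+z_2)s'. \]
Take $\xi_1=\xi_2=\xi_0$, where $\xi_0>0$ is small.
For $\{i,j,k\}=\{1,2,3\}$ with $i<k$, the implicit function theorem gives a real solution of \eqref{eq:System} near $(\nu_i,\nu_k)$.
Call its difference and sum $\beta_j=z_1-z_2$ and $\beta_j'=z_1+z_2$.
Since $\xi_1=\xi_2$, the point $(z_2,z_1)$ is also a solution, and averaging the real parts of the two waves shows
\[ f_j := \cos(\xi_0t_1)\cos(\xi_0t_2)\cos(\beta_js)\cos(\beta_j's') \in \mathcal{V}. \]

Let $j=1$ if $\eta\ge0$ and $j=3$ otherwise.
As $\xi_0\to0$, we have
\[ \beta_j\to1+\tfrac32\abs{\eta}, \qquad |\beta_j'|\to1-\tfrac12\abs{\eta}, \qquad \beta_2\to2, \qquad |\beta_2'|\to\abs{\eta}. \]
Since $\abs{\eta}<\frac23$, we may fix $\xi_0$ so that
\begin{equation}
\label{eq:Ratios}
	1<\beta_2/\beta_j<3, \qquad |\beta_2'|<|\beta_j'|.
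\end{equation}
We use the coordinates $\tau=(\xi_0t_1,\,\xi_0t_2,\,\beta_js,\,\beta_j's')$ on $\R^4$, in which $f_j=\prod_{i=1}^4\cos\tau_i$.

Let $Q$ be the cube $\max_i\abs{\tau_i}\le\frac\pi2$, let $\Sigma\subset Q$ be the set where at least two coordinates are $\pm\frac\pi2$, and define
\[ \Omega=\{\tau: \abs{\tau_i}+\abs{\tau_k}\le\pi \text{ for all } i\ne k\}. \]
On $\partial\Omega$, the two largest $\abs{\tau_i}$ add up to $\pi$.
Either both equal $\frac\pi2$, in which case $\tau\in\Sigma$ and $f_j=0$, or else one cosine is negative and the other three are positive.
Thus
\begin{equation}
\label{eq:OnBoundary}
	f_j\le0 \text{ on } \partial\Omega, \text{ with equality only at points of } \Sigma.
\end{equation}

\subsection{Closing the edges}
We will use the following remark three times.
If $f$ and $G$ are continuous on a compact set, $f\ge0$, and $G>0$ on the zeros of $f$, then $G+Lf>0$ for all large $L$.

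\begin{lem}
\label{lem:Edges}
Some $G\in\mathcal{V}$ is positive on $\Sigma$.
\end{lem}
\begin{proof}
For $i=1,2$, let $Q_i$ be the part of $Q$ where $\abs{\tau_i}=\frac\pi2$, that is, where $\abs{t_i}=t_*:=\pi/(2\xi_0)$.

The function $\cos(\xi_1t_*)\cos(\xi_2t_*)$ is holomorphic in $z$ and equals $1$ at $(\nu_1,\nu_2)$, so it is nonzero at some purely imaginary $z$.
For that $z$, the function
\[ G_{12}=\Re\frac{E_z}{\cos(\xi_1t_*)\cos(\xi_2t_*)} \]
restricts to a real exponential on $Q_1\cap Q_2$, and so it is positive there.

Next consider the curve $z_1=z_2+P(z_2)/\xi_0^2$, $P(z_2)\ne0$, on which $\xi_2^2=\xi_0^2$.
We have $P(z)=z^3+P'(0)z+P(0)$, so for $z_2=a+ib$,
\[ \xi_0^2\Re z_1=a^3-3ab^2+\paren{\xi_0^2+P'(0)}a+P(0). \]
For each large $b$, this vanishes at some $a=O(b^{-2})$.
On the curve, $\xi_1^2$ is a nonconstant rational function of $z_2$, so $\cos(\xi_1t_*)$ has only countably many zeros.
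We can therefore choose $z$ on the curve with $\cos(\xi_1t_*)\ne0$ and with $\abs{\Re(z_2h_2-z_1h_1)}<\frac\pi2$ on $Q$.
Then
\[ G_1=\Re\frac{E_z}{\cos(\xi_1t_*)} \]
vanishes on $Q_2$ and is positive on $Q_1\setminus Q_2$.
By the symmetry of \eqref{eq:System}, there is also a $G_2\in\mathcal{V}$ which vanishes on $Q_1$ and is positive on $Q_2\setminus Q_1$.
By the remark, $G'=G_{12}+L(G_1+G_2)$ is positive on $Q_1\cup Q_2$ for large $L$.

Finally, $f_2$ vanishes on $Q_1\cup Q_2$.
At the other points of $\Sigma$ we have $\abs{\tau_3}=\abs{\tau_4}=\frac\pi2$, and there $f_2<0$ by \eqref{eq:Ratios}.
So $G=G'-L'f_2$ is positive on $\Sigma$ for large $L'$.
\end{proof}

By \eqref{eq:OnBoundary}, the lemma and the remark, $F=L''f_j-G$ is negative on $\partial\Omega$ for large $L''$.
Since $f_j(0)=1$, it is also positive at $0$ for large $L''$, and this proves \cref{prop:Barrier}.

\section{The Independence of the Phases}
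\label{sect:Phases}

We now prove \cref{prop:Phases}.
The gradients of the phases are algebraic functions, and we tell them apart by their branch points.

\subsection{The six sheets}
For $Y\in\C^2$, consider the system
\begin{equation}
\label{eq:SystemY}
	(z_1-z_2)Y_1+P(z_1)=0, \qquad (z_2-z_1)Y_2+P(z_2)=0.
\end{equation}
The leading terms are $z_1^3$ and $z_2^3$, so there are always nine solutions, counted with multiplicity.
At $Y=0$ they are the distinct points $(\nu_i,\nu_l)$.
Hence they form a nine-sheeted covering of the complement of an algebraic curve $\mathcal{C}$ that avoids the origin.
Three of the sheets are the constant solutions $(\nu_i,\nu_i)$, and we discard them.
Near the origin, we label the other six by their values $(\nu_i,\nu_l)$, $i\ne l$, at $Y=0$.

From now on, take $Y=(e^{2u_1},e^{2u_2})$ and write $m^2Y=(m_1^2Y_1,m_2^2Y_2)$, where $m$ runs over the finitely many indices with $Z_m\ne\emptyset$.
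For almost every $u$ near $u_0$, we have $m^2Y\notin\mathcal{C}$ and $r\ne0$ on $Z_m(u)$.
When $r\ne0$, the pair $(z_1,z_2)$ determines $\zeta$.
So the elements of $Z_m$ correspond to distinct members of the six sheets over $m^2Y$, and $\abs{Z_m}\le6$.

Suppose $\sum n_\zeta\Phi_\zeta(u,\eta_0)$ is constant, and give the coefficient $0$ to each sheet that does not come from $Z_m$.
By \cref{prop:Waves}, differentiating in $u_1$ and $u_2$ gives a linear relation among the functions $z_1$ and another among the functions $z_2$.
We continue both to the origin along a path on which no $m^2Y$ meets $\mathcal{C}$.
For each $m$ this matches the six sheets bijectively with the six labelled ones, so near $Y=0$,
\begin{equation}
\label{eq:Relation}
	\sum_m\sum_{i\ne l}n_{m,i,l}\,z_k^{(i,l)}(m^2Y)=0, \qquad k=1,2,
\end{equation}
where the $n_{m,i,l}$ are the six coefficients belonging to $m$, in some order.

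\subsection{The branch points}
Fix $l$, let $i,j$ be the other two indices, and write $R(z)=(z-\nu_i)(z-\nu_j)$.
For $z_1$ in a large disc and $Y_2$ small, the second equation in \eqref{eq:SystemY} has a unique solution $z_2$ near $\nu_l$.
It is holomorphic in $(z_1,Y_2)$ and satisfies
\[ z_2-\nu_l=(z_1-z_2)\frac{Y_2}{R(z_2)}, \qquad z_1-\nu_l=(z_1-z_2)\paren{1+\frac{Y_2}{R(z_2)}}. \]
After we cancel the factor $z_1-z_2$, which accounts for the constant sheet, the first equation becomes
\[ Y_1=g_l(z_1,Y_2):=-R(z_1)\paren{1+\frac{Y_2}{R(z_2)}}. \]
This is a small perturbation of the quadratic equation $Y_1=-R(z_1)$.
By Rouch\'e's theorem, for fixed small $Y_2$, the sheets $(i,l)$ and $(j,l)$ continue to a double cover of any given large disc in the $Y_1$-plane.
The cover has a single branch point, which is the critical value $B_l(Y_2)$ of $g_l(\cdot,Y_2)$.

To compute it, put
\[ a=\frac{\nu_i-\nu_j}{2}, \qquad b=\nu_l-\frac{\nu_i+\nu_j}{2}, \qquad z=z_1-\frac{\nu_i+\nu_j}{2}, \qquad \sigma=\frac{Y_2}{b^2-a^2}. \]
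Then $R(\nu_l)=b^2-a^2\ne0$, $R'(\nu_l)=2b$ and $z_2-\nu_l=(z-b)\sigma+O(\sigma^2)$, so
\[ g_l=(a^2-z^2)\paren{1+\sigma+\frac{2b(b-z)}{b^2-a^2}\sigma^2+O(\sigma^3)}. \]
The critical point has $z=O(\sigma^2)$, and therefore
\[ B_l(Y_2)=a^2\paren{1+\sigma+\frac{2b^2}{b^2-a^2}\sigma^2+O(\sigma^3)}. \]

In \eqref{eq:Relation}, the pair of terms with given $(m,l)$ is branched at
\begin{equation}
\label{eq:BranchPt}
	Y_1=m_1^{-2}B_l(m_2^2Y_2)=c_0+c_1Y_2+c_2Y_2^2+\ldots.
\end{equation}
The quotient $c_0c_2/c_1^2=2b^2/(b^2-a^2)$ is independent of $m$ and determines $\abs{b/a}$.
If $\rho=(\nu_1-\nu_2)/(\nu_2-\nu_3)$, then $\abs{b/a}$ is $1+2\rho$ for $l=1$, less than $1$ for $l=2$, and $1+2/\rho$ for $l=3$.
These three values are distinct unless $\rho=1$, which means $\eta_0=0$.
Once $l$ is known, $c_0$ determines $m_1$ and then $c_1$ determines $m_2$.
So the series \eqref{eq:BranchPt} are pairwise distinct when $\eta_0\ne0$, and those with $l\in\{1,2\}$ are pairwise distinct in every case.

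\subsection{The monodromy}
Suppose first that $\eta_0\ne0$.
Fix a small $Y_2$ at which the branch points \eqref{eq:BranchPt} are all different.
Continue the relation \eqref{eq:Relation} with $k=1$ along a loop from $Y_1=0$ that encircles only the branch point of $(m,l)$.
This interchanges two of the functions and fixes the rest, so subtracting gives
\[ (n_{m,i,l}-n_{m,j,l})\paren{z_1^{(i,l)}-z_1^{(j,l)}}=0. \]
Thus $n_{m,i,l}$ is independent of $i$.
By the symmetry of \eqref{eq:SystemY}, the relation with $k=2$ shows that it is also independent of $l$.
Hence the six coefficients belonging to each $m$ are equal.
If $\abs{Z_m}<6$, one of them is zero, so they all are.
By \eqref{eq:HDef}, this is the assertion of the proposition.

Now suppose $\eta_0=0$.
Since $\Phi_{\zeta^*}=-\Phi_\zeta$, the coefficients $n_\zeta-n_{\zeta^*}$ also give a constant function, and we form \eqref{eq:Relation} from these instead.
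They are odd under the symmetry $z\mapsto-z$ of \eqref{eq:SystemY}, which commutes with analytic continuation and takes the sheet $(i,l)$ to $(4-i,4-l)$.
For each $m$, the terms with $l=3$ therefore have the same sum as those with $l=1$, and we may drop the former if we double the latter.
The branch points that remain are distinct.
As before, $n_{m,i,l}$ is independent of $i$ for $l=1,2$, and by oddness the same is true for $l=3$.
Symmetrically, it is independent of $l$.
The coefficients belonging to $m$ are now both constant and odd, so they vanish.
That is, $n_\zeta=n_{\zeta^*}$ for all $\zeta$, which is again the assertion.

\section{The Hecke Eigenvalues}
\label{sect:Hecke}

We prove \cref{prop:Abundance} after two lemmas.
The first moves a coefficient to nearly any prescribed position at a bounded cost, and the second controls the amplitudes near the zeros of $D$ on average.

\begin{lem}
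\label{lem:Move}
Let $A$ be a Hecke system and $\epsilon_0>0$.
There is a number $L_0$ such that for each $L_1\ge L_0$, the following holds with some $c>0$.
For every $m\in\N^2$ and $t\in[L_0,L_1]^2$, there exists $d\in\N^2$ with
\[ e^{-\epsilon_0}t_i\le d_i\le t_i, \qquad \abs{A(d_1m_1,d_2m_2)}\ge c\abs{A(m)}. \]
\end{lem}
\begin{proof}
We can treat the two coordinates one after the other, so consider the first, and assume $A(m)\ne0$.
The function $f(d)=\abs{A(dm_1,m_2)/A(m)}$ is multiplicative.
Put $c_p=(1+\abs{A(p,1)}+\abs{A(1,p)})^{-1}$.
By \eqref{eq:Recurrence}, each prime $p$ has an exponent $j_p\in\{1,2,3\}$ with $f(p^{j_p})\ge c_p$.
Iterating this at $p=2$ gives an increasing sequence of exponents $k$, starting at $0$ and with gaps at most $3$, such that $f(2^k)\ge c_2^k$.

Take an integer $n\ge(20\log8)/\epsilon_0$.
By the prime number theorem, there are $n$ disjoint quadruples of odd primes such that any two primes $p<p'$ in the same quadruple satisfy $\epsilon_0/20\le\log(p'/p)\le\epsilon_0/3$.
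Let $L_0$ be the product of the cubes of these $4n$ primes.

In each quadruple, two primes have the same exponent $j$, and we select the two powers $p^j<(p')^j$.
Start with the product of the $n$ smaller powers, and replace them by the larger ones one at a time.
This produces odd integers $D_0<\ldots<D_n\le L_0$ with $D_{i+1}/D_i\le e^{\epsilon_0}$ and $D_n\ge8D_0$.
Each $f(D_i)$ is at least the product of the $c_p$ over the $4n$ primes.

Let $k$ be the largest exponent in our sequence with $2^kD_0\le t_1$.
Then $t_1<2^kD_n$, so some $d_1=2^kD_i$ lies in $[e^{-\epsilon_0}t_1,t_1]$.
As $2^k\le L_1$, the value $f(d_1)$ is bounded below independently of $m$ and $t$.
\end{proof}

\begin{lem}
\label{lem:Liouville}
For $M\ge2$, we have
\[ \int_{u_1,u_2\ge-\log M}\ \sum_{\xi(\zeta)=e^u}\frac{du}{\abs{D(\zeta)}}\ll_{\eta_0}\log^2M. \]
\end{lem}
\begin{proof}
By \eqref{eq:Jacobian}, the left side is the integral of $2(\xi_1\xi_2)^{-2}\,dr\,dw$ over the part of $\Lambda$ where $\xi_1,\xi_2\ge1/M$.
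Put $r_0=\frac12-\frac34\abs{\eta_0}>0$.

Where $\abs{r}\le r_0$, we have $\abs{q_j}\le1-r_0$, so the integrand is $\ll1/(w(1-w))$.
Also $w$ and $1-w$ are at least $M^{-2}$, so this part contributes $O(\log M)$.

Where $\abs{r}>r_0$, we use the coordinates $z_1,z_2$, which are bounded on $\Lambda$.
We have $dz_1\,dz_2=\abs{r}\,dr\,dw$, so by \eqref{eq:System} the measure is
\[ \frac{2\abs{r}\,dz_1\,dz_2}{\abs{P(z_1)P(z_2)}}, \qquad \text{with } \abs{P(z_j)}\ge r_0M^{-2}. \]
The roots of $P$ are simple, so this part contributes $O(\log^2M)$.
\end{proof}

\begin{proof}[Proof of \cref{prop:Abundance}]
Choose points $\xi^{(j)}\in U_j$ and a number $\epsilon_0>0$ such that $U_j$ contains the box $e^{-\epsilon_0}\xi_i^{(j)}\le\xi_i\le\xi_i^{(j)}$.
Take $L_0$ from \cref{lem:Move}, and fix $L\ge1$ with $L\xi_i^{(j)}\ge2L_0$ for all $i$ and $j$.
Implied constants may depend on these choices and on $A$.

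For $M\ge2$, define
\[ S(M)=\max_{1\le M_1,M_2\le M}\ \sum_{M_i\le m_i<2M_i}\abs{A(m)}. \]
By \eqref{eq:HeckeBound}, we have $S(M)\ll M^3$ and $\abs{A(p,1)}+\abs{A(1,p)}+\abs{A(p,p)}\ge1$.
For each square-free $d\le M$, the pairs $m$ with least common multiple $d$ therefore contribute at least $1$ to $\sum\abs{A(m)}$.
This gives
\begin{equation}
\label{eq:SLower}
	M\ll\sum_{m_1,m_2\le M}\abs{A(m)}\ll S(M)\log^2M.
\end{equation}
Since $S(M)\ll M^3$, there are arbitrarily large $M$ with $S(2LM)\le(2L)^4S(M)$.
Take such an $M$, put $S=S(M)$, let $M_1,M_2$ attain the maximum, and consider the square of points $u$ with
\[ LM_i\le e^{-u_i}\le2LM_i, \qquad i=1,2. \]

For $u$ in the square and $M_i\le m_i<2M_i$, the numbers $t_i=\xi_i^{(j)}e^{-u_i}/m_i$ lie in $[L_0,2L]$.
\cref{lem:Move} gives an index $m'=(d_1m_1,d_2m_2)$ with $m'e^u\in U_j$ and $\abs{A(m')}\gg\abs{A(m)}$.
As $d_i\le2L$, each $m'$ arises from at most $4L^2$ indices $m$.
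So the first inequality of the proposition holds throughout the square, with $c$ independent of $M$.

If $Z_m(u)\ne\emptyset$, then $m_i<e^{-u_i}\le2LM$.
By \cref{lem:Liouville}, \eqref{eq:HeckeBound} and \eqref{eq:SLower}, the average over the square of the second sum in the proposition is
\[ \ll\log^2M\sum_{m_1,m_2\le2LM}\abs{A(m)}^2\ll M^{5/6}S(2LM)\log^4M\ll S^2M^{-1/6}\log^6M. \]
For large $M$ this is less than $\epsilon^2S^2$.
Almost every point of the square is regular, so we can choose a regular $u_0$ at which the second inequality holds.
\end{proof}

\section{Counting the Nodal Domains}
\label{sect:Count}

We can now prove \cref{thm:Main}.
In both parts $\Re\phi$ is nonzero, since otherwise $i\phi$ would be real-valued and some $\mu_j$ would vanish, which genericity forbids.
So if either part fails, there is a sequence of forms of that kind with
\begin{equation}
\label{eq:Contra}
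	T\to\infty, \qquad N(\Re\phi)/T^2\to0.
\end{equation}
We scale each form by a positive number so that $c_\phi=e^{i\alpha}$.
After passing to a subsequence, $\eta$ converges to some $\eta_0$, and the Hecke eigenvalues converge pointwise to a Hecke system, which we now call $A$.
By \cref{sect:Params}, in part 2 we have $0<\abs{\eta_0}<\frac23$.
In part 1, we have $\eta=\eta_0=0$, and both $A$ and $e^{i\alpha}$ are real.

\subsection{Choosing the phases}
Write the barrier of \cref{prop:Barrier} as
\[ F=\sum_{j=1}^J\rho_j\Re\paren{e^{i\vartheta_j}E_{\zeta_j}}, \qquad \rho_j>0, \]
scaled so that $F(0)>3$ and $F<-3$ on $\partial\Omega$.
After moving the $\zeta_j$ slightly, we may assume that $D(\zeta_j)\ne0$ and that the points $\xi(\zeta_j)$ are distinct.
Choose neighborhoods $V_j\subset\Lambda$ of the $\zeta_j$ which $\xi$ maps diffeomorphically onto disjoint open sets $U_j$, and which are so small that
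\begin{equation}
\label{eq:Vj}
	\sum_j\rho_j\sup_{\zeta\in V_j}\ \sup_\Omega\abs{E_\zeta-E_{\zeta_j}}\le1.
\end{equation}

Apply \cref{prop:Abundance} with a small $\epsilon$, to be fixed shortly, and obtain $u_0$ and $S$.
For $\zeta\in Z_m=Z_m(u_0)$ and $\theta\in\T^Z$, put
\[ b_\zeta=\frac{\abs{A(m)}}{\abs{D(\zeta)}^{1/2}}, \qquad F_\theta=\sum_{\zeta\in Z}b_\zeta\Re\paren{e^{i\theta_\zeta}E_\zeta}. \]
Since $D$ is bounded on $\Lambda$, there is a $\kappa>0$, independent of $\epsilon$, with $\sum_{\zeta\in Z\cap V_j}b_\zeta\ge\kappa\rho_jS$ for every $j$.
Each $b_\zeta$ is at most $\epsilon S$, so we can select subsets $Z^{(j)}\subset Z\cap V_j$ with
\begin{equation}
\label{eq:Subsets}
	\Bigl|\sum_{\zeta\in Z^{(j)}}b_\zeta-\kappa\rho_jS\Bigr|\le\epsilon S.
\end{equation}
By the choice of the $V_j$, each $Z_m$ contains at most one selected point.
Define the open set
\[ \mathcal{O}=\{\theta\in\T^Z: F_\theta(0)>\kappa S \text{ and } F_\theta<-\kappa S \text{ on }\partial\Omega\}. \]

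\begin{lem}
\label{lem:Meets}
Let $\epsilon$ be small enough.
If $\eta_0\ne0$, then $\mathcal{O}$ meets every coset of $H$, and if $\eta_0=0$, then it meets $H$.
\end{lem}
\begin{proof}
Choose $\theta$ uniformly at random in the coset, subject to $\theta_\zeta=\vartheta_j$ for all $j$ and all $\zeta\in Z^{(j)}$.
By \eqref{eq:HDef}, the blocks $(\theta_\zeta)_{\zeta\in Z_m}$ are independent.

If $\eta_0\ne0$, every coordinate that was not selected is uniformly distributed on $\T$, and we put $k=1$.
If $\eta_0=0$, the same holds except at the partners $\zeta^*$ of the selected points.
These contribute the same terms as the selected points do, and we put $k=2$.
In both cases the mean of $F_\theta$ is
\[ \mathbb{E}F_\theta=k\sum_j\sum_{\zeta\in Z^{(j)}}b_\zeta\Re\paren{e^{i\vartheta_j}E_\zeta}. \]
By \eqref{eq:Vj} and \eqref{eq:Subsets}, this differs from $k\kappa SF$ on $\Omega$ by at most $k\kappa S+O(\epsilon S)$.

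The difference $F_\theta-\mathbb{E}F_\theta$ is a sum over $m$ of independent random functions of mean zero.
Each involves at most six waves, and the frequencies are bounded.
In the Sobolev space of order three on a ball containing $\Omega$, we therefore have
\[ \mathbb{E}\|F_\theta-\mathbb{E}F_\theta\|^2\ll\sum_\zeta b_\zeta^2\le\epsilon^2S^2. \]
That norm controls the supremum in dimension four.
So some $\theta$ in the coset has $\abs{F_\theta-k\kappa SF}\le k\kappa S+O(\epsilon S)$ on $\Omega$, with an implied constant independent of $\epsilon$ and of the coset.
For small $\epsilon$ this is less than $2k\kappa S$, and then $\theta\in\mathcal{O}$.
\end{proof}

We fix such an $\epsilon$, and with it $u_0$, $S$ and $Z$.

\subsection{Realizing the phases}
For a form in our sequence and $u$ near $u_0$, define $\theta(u)\in\T^Z$ by
\[ \theta_\zeta(u)=\alpha+\arg A(m)+\sigma_\zeta+T\Phi_\zeta(u,\eta), \qquad \zeta\in Z_m, \]
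where $\arg0=0$.
For $(t,h)\in\Omega$, consider the points $g\in\mathfrak{h}$ with
\begin{equation}
\label{eq:Chart}
	2\pi x_j=e^{u_{0,j}}t_j, \qquad y_j=\frac{T}{2\pi}e^{u_j+h_j/T} \quad (j=1,2), \qquad x_3\in\R.
\end{equation}
We have $T\Phi_\zeta(u+h/T,\eta)=T\Phi_\zeta(u,\eta)+h\cdot\nabla_u\Phi_\zeta(u,\eta)+O(T^{-1})$.
By \cref{prop:Waves} and continuity, there is a fixed disc $\mathcal{U}$ about $u_0$ such that, far enough along the sequence,
\begin{equation}
\label{eq:LocalModel}
	\abs{\frac{\Re\phi(g)}{y_1y_2}-F_{\theta(u)}(t,h)}<\kappa S
\end{equation}
for all $u\in\mathcal{U}$ and all $g$ as in \eqref{eq:Chart}.

Push the uniform probability measure on $\mathcal{U}$ forward by $u\mapsto\theta(u)$.
After passing to a further subsequence, these measures converge weakly to a probability measure $\mathbf{m}$ on $\T^Z$.

Suppose the character $n\in\Z^Z$ is nontrivial on $H$.
By \cref{prop:Phases}, the analytic function $\sum n_\zeta\Phi_\zeta(u,\eta_0)$ is nonconstant, so its gradient vanishes only on a closed set of measure zero.
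On a compact set avoiding those zeros, the gradient of $\sum n_\zeta\Phi_\zeta(u,\eta)$ is bounded away from zero for $\eta$ near $\eta_0$.
Integration by parts with a smooth cutoff then shows
\[ \int_{\mathcal{U}}e^{in\cdot\theta(u)}du\to0. \]
So the Fourier coefficients of $\mathbf{m}$ vanish at all characters which are nontrivial on $H$, and $\mathbf{m}$ is $H$-invariant.
In part 1 it is also supported on $H$, by part 3 of \cref{prop:Waves}.

By \cref{lem:Meets}, for each $\theta$ in the support of $\mathbf{m}$, the set of $\theta'\in H$ with $\theta+\theta'\in\mathcal{O}$ is nonempty and open in $H$.
It therefore has positive Haar measure, and averaging over $H$ gives $\mathbf{m}(\mathcal{O})>0$.
Since $\mathcal{O}$ is open, the area of
\[ \mathcal{G}=\{u\in\mathcal{U}:\theta(u)\in\mathcal{O}\} \]
is eventually bounded below by a positive constant.

\subsection{The count}
Let $u\in\mathcal{G}$.
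By \eqref{eq:LocalModel}, $\Re\phi$ is positive at the points \eqref{eq:Chart} with $(t,h)=0$, and negative at those with $(t,h)\in\partial\Omega$.
The latter form the boundary in $\mathfrak{h}$ of the region \eqref{eq:Chart}.
So that region contains a whole connected component of $\{\Re\phi>0\}\subset\mathfrak{h}$, and the image of the component is a nodal domain in $X$.
On the component, the point $\log(2\pi y/T)$ is within $C/T$ of $u$, where $C=\max_\Omega\|h\|$.

Since $\mathcal{G}$ has area $\gg1$, it contains $\gg T^2$ points at mutual distances greater than $2C/T$.
The corresponding components have disjoint sets of $y$-coordinates, all with $y_1,y_2\ge1$.
By \cref{sect:Cusp}, their images in $X$ are disjoint.
Thus $N(\Re\phi)\gg T^2$ along the subsequence.
This contradicts \eqref{eq:Contra} and proves \cref{thm:Main}.

\end{document}
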